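\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}
\def\olB{{\overline B}}
\def\sD{\mathscr D}
\def\bV{\mathbb V}
\def\bZ{\mathbb Z}
\def\bC{\mathbb C}
\def\fh{\mathfrak h}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cI{\mathcal I}
\def\cN{\mathcal N}
\def\End{\operatorname{End}}
\def\dist{\operatorname{dist}}
\def\tr{\operatorname{tr}}
\def\e{\varepsilon}

\begin{document}
\title{Bounding the boundary of a period map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a compact complex manifold $\olB$ and a set of Hodge numbers. We consider all polarized integral variations of Hodge structure defined off some hypersurface $Z\subset\olB$, with $Z$ not prescribed. We show that above a level depending only on the Hodge numbers, the volume of $Z$ is bounded in terms of the Hodge structure at a single point. This is a pointed version, for arbitrary period domains, of Noguchi's boundedness theorem for abelian varieties. The main step needs no level structure: on a disc of small Hodge area, one fibre bounds the number of unipotent singular points, however tightly they cluster.
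\end{abstract}

\maketitle

\section{Introduction}

\subsection{The setup}

Let $\olB$ be a connected compact complex manifold with a hermitian metric, and $Z\subset\olB$ a reduced hypersurface. Let $\bV$ be a polarized integral variation of Hodge structure of rank $r$ on $B=\olB-Z$ (a \emph{variation}, for short), with period map
\[
  \Phi:B\ \to\ \Gamma\backslash\sD .
\]
We assume that the monodromy about each component of $Z$ is nontrivial, and call $Z$ the \emph{boundary} of $\Phi$. It need not have normal crossings. The variation has \emph{level $\ell$} if its monodromy is trivial modulo $\ell$. The weight and the Hodge numbers are fixed throughout. The polarized lattice, the group $\Gamma$ and the divisor $Z$ all vary.

Set $E=\bigwedge^\bullet\End\bV$, a variation of weight zero. For $x\in B$ define
\[
  \delta(x)\ =\ \min\{\|w\|\ :\ 0\ne w\in E_{\bZ,x}\}\ \in\ (0,1],
\]
where $\|\cdot\|$ is the Hodge norm. This is a positive continuous function of $\Phi(x)$. It is small when $\Phi(x)$ lies far out in a cusp.

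\subsection{Goal and motivation}

Green, Griffiths and Robles \cite{GGR} study one period map along its boundary, and relate the limiting extension data to the normal bundles of the components of $Z$. Their aim is to complete the period image. Such completions are now available: one of Baily--Borel type by Bakker--Filipazzi--Mauri--Tsimerman \cite{BFMT}, and toroidal ones by Deng--Tsimerman \cite{DT}, which can be chosen projective by Liu--Shen \cite{LS}.

In the hermitian case a compactification does more than complete one map. It receives \emph{all} period maps at once, and so gives estimates that are uniform in the map. When $\sD$ is non-classical, its arithmetic quotients are not algebraic \cite{GRT}, and the completions above are built separately for each image. Our goal is to obtain a uniform statement about the boundary nonetheless.

\subsection{Boundedness of the boundary}

\begin{theorem}\label{T:global}
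There is an integer $\ell_0$, depending only on the Hodge numbers, with the following property. For every $\olB$ there is a constant $C_\olB$, depending only on $\olB$ and the Hodge numbers, so that every variation of level $\ell\ge\ell_0$ with boundary $Z\subset\olB$ satisfies
\[
  \operatorname{vol}(Z)\ \le\ \exp\big(C_\olB\,\delta(b)^{-C_\olB}\big)
  \quad\text{for all } b\in\olB-Z .
\]
\end{theorem}

When $\olB$ is a curve, $\operatorname{vol}(Z)$ is the number of singular points. Divisors of bounded degree on a projective variety form a bounded family, so we obtain

\begin{corollary}
Let $\olB$ be projective, and let $\mathcal K$ be a compact subset of an arithmetic quotient of $\sD$. Consider all period maps of level at least $\ell_0$ that are defined off a hypersurface of $\olB$ and whose images meet $\mathcal K$. Their boundaries lie in finitely many algebraic families of divisors.
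\end{corollary}

Theorem \ref{T:global} rests on a local statement. Let $\Delta_s=\{|z|<s\}$ and $\Delta=\Delta_1$. The \emph{Hodge area} of a region is the integral of the squared norm of the Higgs field. Up to a constant factor, it is the integral of the curvature of the Griffiths bundle $\Lambda=\bigotimes_p\det F^p$.

\begin{theorem}\label{T:local}
There are constants $\e,C>0$, depending only on the Hodge numbers, with the following property. Let $S\subset\Delta$ be finite. Let $\bV$ be a variation on $\Delta-S$ of Hodge area at most $\e$, with nontrivial unipotent monodromy about each point of $S$. Then
\[
  \#(S\cap\Delta_{1/2})\ \le\ \exp\big(C\,\delta(b)^{-C}\big)
  \quad\text{for all } b\in\Delta_{1/2}-S .
\]
\end{theorem}

No assumption is made on the distances between the points of $S$. Thus singular points can pile up only where a definite amount of curvature does.

\begin{corollary}\label{C:accumulate}
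Let $\olB$ be a curve, and $\bV_i$ a sequence of variations with unipotent local monodromy and boundaries $Z_i$. Assume that their Griffiths bundles have bounded degree, and that for some open set $U\neq\emptyset$ disjoint from the $Z_i$ the functions $\delta_i|_U$ have a common positive lower bound. After passing to a subsequence, there is a finite set $P\subset\olB$ so that $\#(Z_i\cap Y)$ is bounded for every compact $Y\subset\olB-P$.
\end{corollary}

\begin{remark}[Related work of Deligne, Engel and Tayou]
Deligne \cite{De} proved that a fixed $B$ carries finitely many rational local systems of given rank underlying variations. Engel and Tayou \cite{ET} made this uniform in projective families, for $\mathbb Q$--anisotropic monodromy. In both cases the topology of $B$ is given in advance. Theorem \ref{T:global} bounds that topology.
\end{remark}

\begin{remark}[Related work of Nadel, Noguchi, Brunebarbe and Deng]
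Building on Nadel \cite{Na}, Noguchi \cite{No} showed that principally polarized abelian varieties of given dimension and high level over a given function field form a bounded family, with no condition on the degeneration locus. Brunebarbe \cite{Br} and Y.~Deng \cite{Dg} proved hyperbolicity results for high level covers of a \emph{fixed} variety with a quasi-finite period map. There the level and the constants depend on that variety. The period maps in Theorem \ref{T:global} need not factor through any common algebraic variety.
\end{remark}

\begin{remark}[What is not proved]
Theorem \ref{T:local} must involve $\delta(b)$. Indeed, for $q_1,\dots,q_n\in\Delta_{1/2}$, the elliptic period $iy+(2\pi i)^{-1}\sum\log(z-q_j)$ has area $O(n/y)$ when $y\gg n$. We do not know whether $\delta(b)$ can be removed from Theorem \ref{T:global}, as it can in Noguchi's setting. Nor do we bound the number of singular points by $\deg\Lambda$ alone, which would be a function field counterpart of Kato's finiteness conjecture for heights \cite{Ka}. The exponential bounds are not claimed to be sharp.
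\end{remark}

\subsection{The argument}

Fix a singular point $p$ and set $t=-\log|z-p|$. Close to $p$, the logarithm of monodromy is an integral vector of norm about $t^{-1}$ lying almost in $F^{-1}$. We carry this vector outward, past the other singular points. Whenever their monodromy fails to annihilate it, we replace it by a shorter vector that is annihilated. The three kinds of annihilation we require (\S\ref{S:operators}) force every singular point that we pass to decrease a certain normalized length. This length is bounded below at the outer end, because the vector is integral.

Two tools replace the boundary geometry of \cite{GGR}. Proposition \ref{P:orbit} is a nilpotent orbit theorem that holds in the presence of arbitrarily many punctures. Proposition \ref{P:monotone} plays the part of the negativity of the normal bundles. Theorem \ref{T:local} is proved in \S\S\ref{S:disc}--\ref{S:count}, and Theorem \ref{T:global} in \S\ref{S:level}.

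\section{Estimates on a punctured disc}\label{S:disc}

Unless stated otherwise, $C$ and $c$ denote positive constants depending only on the Hodge numbers.

\subsection{Standard facts}

Write $\nabla=D+\theta\,dz+\theta^*d\bar z$, with $D$ the unitary connection on the Hodge bundles and $\theta$ the Higgs field. \emph{Length, distance and area refer to the Hodge metric} $|\theta|\,|dz|$. The word \emph{measure} refers to Lebesgue measure. We use the following facts \cite{CMP,Sc}.
\begin{enumerate}
\item[(F1)] A flat section of a tensor bundle satisfies $|d\log\|w\||\le C|\theta|$. So Hodge norms, and $\delta$, change by a factor of at most $e^{C\lambda}$ along a path of length $\lambda$.
\item[(F2)] The curvature of $D$, and the Chern curvature of each $F^p$, are bounded by $C|\theta|^2$. The curvature of $\Lambda$ is a nonzero constant multiple of the area form.
\item[(F3)] The Hodge metric is at most $C$ times the Poincar\'e metric.
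\item[(F4)] Let $p$ be a puncture with unipotent monodromy $e^N$, and $t=-\log|z-p|$. As $t\to\infty$, the Hodge norm agrees up to powers of $t$ with the norm given by a frame of the canonical extension. Moreover $\|N\|\to0$, and $\dist(N,F^{-1}\End\bV)=O(t^\beta e^{-t})\|N\|$ for some $\beta$. The constants here depend on $\bV$.
\end{enumerate}
By (F1) and (F4), a puncture with $N\ne0$ is at infinite distance. We may assume $\theta\not\equiv0$. A distance function can then be uniformly approximated by a smooth function $\rho$ with $|d\rho|\le2|\theta|$: make it constant near the isolated zeros of $\theta$, and mollify. We do this whenever we use level curves.

Integrality enters through $\delta$, and through the following familiar observation.

\begin{lemma}\label{L:nil}
Endomorphisms of a lattice of rank $n$ that have operator norm less than $1/n$ generate a nilpotent associative algebra.
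\end{lemma}

\begin{proof}
The trace of any product is an integer of absolute value less than one. So all powers of all elements of the algebra have trace zero.
\end{proof}

\subsection{Area and monodromy}

Until the end of \S\ref{S:count}, $\bV$ is as in Theorem \ref{T:local}, the constant $\e$ is small enough for the next lemma, and $\delta_0=\delta(b)$.

\begin{lemma}\label{L:iso}
Let $O\Subset\Delta$ be a Jordan domain of area $a$, whose boundary is smooth, avoids $S$ and has length $\lambda$. Then $a\le C\lambda$. If $\lambda\le\e$, then the monodromy $\gamma$ along $\partial O$ is unipotent, and $N=\log\gamma$ satisfies
\[
  \|N\|\le C\lambda\,,\qquad a\le C(\|N\|+\lambda^2).
\]
\end{lemma}

\begin{proof}
We may assume $\lambda\le\e$. Let $u$ be the holonomy of $D$ along $\partial O$. By (F3) and (F4), the holonomy of $D$ about small circles around the punctures tends to the identity. Integrating the curvature gives $\|u-1\|\le Ca$. Doing the same on $\Lambda$ gives $a\le C\|u-1\|$, since $a$ is small.

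In a $D$--parallel frame we have $\gamma=uP$, where $P=1-\int(\theta\,dz+\theta^*d\bar z)+O(\lambda^2)$. So $\gamma$ is close to $1$, and is unipotent by Lemma \ref{L:nil}. Comparing diagonal Hodge blocks gives $\|u-1\|\le C(\|\gamma-1\|+\lambda^2)$. The singular values $s_i=1+O(\lambda)$ of $\gamma$ have product $1$, and $\tr\gamma=r$. Hence
\[
  \tr\,(\gamma-1)^*(\gamma-1)\ =\ \textstyle\sum_i(s_i^2-1-2\log s_i)\ \le\ C\lambda^2 .\qedhere
\]
\end{proof}

\subsection{Spines}\label{S:spine}

Fix a center $p$ with $|p|\le3/4$, and use the cylindrical coordinates $z=p+e^{-t-i\vartheta}$, $t\ge2$. Let $a_p(t)$ be the area of the disc $|z-p|<e^{-t}$, and $\lambda(t)$ the length of its boundary. We have $\lambda^2\le-2\pi a_p'$. So Lemma \ref{L:iso} gives $a_p^2\le-Ca_p'$, and
\begin{equation}\label{E:area}
  a_p(t)\ \le\ C/t .
\end{equation}
By Cauchy--Schwarz, for each $k\ge1$ we may choose the following curves, avoiding $S$:
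\begin{itemize}
\item a circle $\mathsf c_k=\{t=t_k\}$, with $2^k\le t_k\le\frac32 2^k$, of length at most $C2^{-k}$;
\item a radial segment $\mathsf s_k$ from $\mathsf c_k$ to $\mathsf c_{k+1}$, of length at most $C(2^ka_p(2^k))^{1/2}\le C$.
\end{itemize}
In each case at least half of the candidates will do. The union of these curves is a \emph{spine} at $p$. Let $x_k$ be the point $\mathsf c_k\cap\mathsf s_k$, and $Y_k$ the closed annulus between $\mathsf c_k$ and $\mathsf c_{k+1}$.

For $y\notin S$ with $|y|\le3/4$, let $t(y,S)\ge2$ be the least number for which the open disc of radius $e^{-t(y,S)}$ about $y$ misses $S$.

\begin{lemma}\label{L:depth}
We have $t(y,S)\le C\delta(y)^{-2}$. Every spine satisfies $\delta(x_k)\ge c\,(2^{-k}\delta_0)^C$.
\end{lemma}

\begin{proof}
Assume $t(y,S)$ is large. Some circle of a spine at $y$ bounds a disc $O$ that meets $S$ and has area at most $C/t(y,S)$. Since $S$ is at infinite distance, some $y'\in O$ is at distance at least $1$ from $\partial O$, and at most $C$ from $y$. For $s<1$, let $A(s)$ be the area of the ball of radius $s$ about $y'$, and $\lambda(s)$ the length of its boundary. If $\lambda(s)<c\,\delta(y)$, then Lemma \ref{L:iso} shows that all the boundary curves have trivial monodromy, and that $A(s)\le C\lambda(s)^2$. By the coarea formula, $A'\ge c\min\{\delta(y),\sqrt A\}$. So $O$ has area at least $c\,\delta(y)^2$, which is the first assertion.

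Following a spine at $b$, and using (F3) near $b$, we see that $b$ is at distance at most $C\log t(b,S)$ from the first circle of that spine. The first circle of any spine is joined by a radial segment of bounded length to a fixed circle $|z|=s\in(0.9,1)$ of bounded length. So $\dist(b,x_k)\le C(k+\log t(b,S))$. Now apply (F1).
\end{proof}

\begin{lemma}\label{L:sections}
Let $|x|\le3/4$, and let $v\in F^p_x$ be a unit vector. There is a holomorphic section $\xi$ of $F^p$ over $\Delta-S$ with $\xi(x)=v$ and $\|\xi(y)\|\le C(\delta(x)\delta(y))^{-C}$ for $|y|\le3/4$.
\end{lemma}

\begin{proof}
Let $\varphi(y)\ge0$ be the integral of $\log(2/|y-z|)$ against the area form. Use \eqref{E:area} for $t\le t(y,S)+1$, and (F3) for larger $t$. This gives
\[
  \varphi(y)\ \le\ C+\int_2^\infty a_y(t)\,dt\ \le\ C\log t(y,S).
\]
So $e^{\varphi(y)}\le C\delta(y)^{-C}$ by Lemma \ref{L:depth}.

Multiply the Hodge metric on $F^p$ by $e^{K\varphi}\prod_{q\in S}|(z-q)/2|^{-\alpha}$, with $\alpha>0$ so small that the product over $S$ is at most $2$ at $x$. By (F2), the new metric has semipositive curvature for a suitable constant $K$. The Ohsawa--Takegoshi theorem \cite{OT,Ma} says that for such a bundle over a domain in $\Delta$, any vector $v$ extends to a holomorphic section whose $L^2$ norm is at most an absolute constant times the norm of $v$. We obtain $\xi$ with $\int\|\xi\|^2\le Ce^{K\varphi(x)}$.

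Since $\alpha>0$, (F4) implies that $\xi$ is holomorphic in the canonical extension. So $\|\xi\|$ grows at most like a power of $|\log|z-q||$ at each $q\in S$. For $K$ large, $\log\|\xi\|^2-K\varphi$ is subharmonic off $S$, and therefore on all of $\Delta$. The mean value inequality gives $\|\xi(y)\|^2\le Ce^{K\varphi(x)+K\varphi(y)}$.
\end{proof}

\section{Nilpotent orbits along a spine}

Fix a spine at a point $p$ with $|p|\le2/3$, and let $\rho$ be the distance to it. Let $L\ge6$ be a constant; it is chosen in the proof of Proposition \ref{P:monotone}. Define
\[
  U_k\ =\ Y_k\cap\{\rho<L+1\}.
\]
Let $k_0$ be the least integer with $2^{k_0}\ge C_0/\delta_0$, where $C_0$ is a large constant chosen after all others.

In this section $k\ge k_0$, $\tau=2^k$ and $x=x_{k+1}$. A quantity is \emph{moderate} if it is at most $\tau^C$, and \emph{negligible} if it is at most $e^{-c\tau}$. We identify fibres of $\bV$ with $\bV_x$ by flat transport along paths of bounded length.

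\begin{proposition}\label{P:orbit}
There is a rational Lie algebra $\fh$ of nilpotent endomorphisms of $\bV_x$ with the following properties.
\begin{enumerate}
\item[(i)] The monodromy of $U_k$ lies in $\exp\fh$.
\item[(ii)] The Lie algebra $\fh$ is generated by integral elements $N_i$ with $\|N_i\|\le C/\tau$.
\item[(iii)] For $y\in U_k$ we have $F_y=gF_x$, where $g$ and $g^{-1}$ are moderate and $g$ is at negligible distance from $\exp\fh_\bC$.
\item[(iv)] Each $N_i$ is congruent modulo $[\fh,\fh]_\bC$ to a moderate element at negligible distance from $F^{-1}\End\bV_x$.
\end{enumerate}
\end{proposition}

The proof occupies the rest of the section.

\subsection{Holomorphic functions are nearly constant}

For $1\le j\le3r^2+6$, let $U^j$ be the set of points strictly between $\mathsf c_{k-j}$ and $\mathsf c_{k+1+j}$ where $\rho<L+1+j$. A shortest path to the spine crosses none of its circles. So each point of $U^j$ is joined to $x$ by a path of bounded length in $U^j$. By Lemma \ref{L:depth}, $1/\delta$ is moderate on $U^j$.

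Cutting off in $\rho$ and in $t$, we get a smooth $0\le\chi_j\le1$ that equals $1$ on $U^j$, has compact support in $U^{j+1}$, and satisfies $|d\chi_j|\le C(|\theta|+1/\tau)$ in cylindrical coordinates. By \eqref{E:area},
\begin{equation}\label{E:cutoff}
  \int|d\chi_j|^2\ \le\ C/\tau .
\end{equation}

\begin{lemma}\label{L:constant}
A moderate holomorphic function $f$ on $U^{j+1}$ has negligible oscillation on $U^j$.
\end{lemma}

\begin{proof}
Given distinct $y,y'\in U^j$, identify $\mathbb P^1-\{y,y'\}$ conformally with $\mathbb R\times S^1$. Set $\chi=\min\{1,2\chi_j\}$. Cauchy's formula for $\chi f$ gives $|f(y)-f(y')|\le C\sup|f|\int|d\chi|$, with the integral taken over this cylinder.

Let $\epsilon_i$ be the Dirichlet integral of $\chi_j$ on $[i,i+1]\times S^1$. Since $U^j$ is connected, $1-\chi_j$ vanishes somewhere on every circle. So its $W^{1,2}$ norm on this piece is at most $C\sqrt{\epsilon_i}$. By Trudinger's exponential integrability inequality \cite{Tr}, the set where $\chi_j\le1/2$ has measure at most $Ce^{-c/\epsilon_i}$ in the piece. Therefore $\int|d\chi|\le C\sum_i\sqrt{\epsilon_i}\,e^{-c/\epsilon_i}$. This is negligible, since $\sum\epsilon_i\le C/\tau$ by \eqref{E:cutoff}.
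\end{proof}

\subsection{Proof of Proposition \ref{P:orbit}. Step 1: the monodromy}

Let $G^j$ be the monodromy group of $U^j$. It is generated by loops of bounded length. By \eqref{E:cutoff} and the coarea formula, most levels $\{\chi_j=s\}$ have length at most $C/\tau$. Fix one, and let $\Omega$ be the component of $\{\chi_j>s\}$ containing $U^j$. Join its boundary curves to $x$ by paths of bounded length in $U^{j+1}$, and let $\gamma_i\in G^{j+1}$ be their monodromies. Lemma \ref{L:iso} gives $\|\gamma_i-1\|\le C/\tau$. Since $\Omega$ is planar, $G^j$ lies in the normal closure of the $\gamma_i$ in $G^{j+1}$.

Let $\cN_\nu$ be the algebra generated by the integral endomorphisms of norm at most $\nu/\tau$. For bounded $\nu$ it is nilpotent, by Lemma \ref{L:nil}. A generator of $G^{j+1}$ conjugates $\cN_\nu$ into $\cN_{C\nu}$. Counting dimensions, we find a bounded $\nu$ for which $\cN_\nu=\cN_{C\nu}$ contains all the $\gamma_i-1$. Then $G^j\subset1+\cN_\nu$ is unipotent.

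The Lie algebras $\fh^j$ of the Zariski closures of the $G^j$ increase with $j$. Fix $j$ with $\fh^j=\fh^{j+3}$, and call this algebra $\fh$. The integral elements $N_i=r!\log\gamma_i$ generate $\fh$ as an ideal. As $\fh$ is nilpotent, they generate it as a Lie algebra. This proves (i) and (ii).

\subsection{Step 2: the orbit}

Extend an orthonormal Hodge basis $v_1,\dots,v_r$ of $\bV_x$ to holomorphic sections $\xi_1,\dots,\xi_r$ of the corresponding $F^p$, using Lemma \ref{L:sections}. Define $g(y)\in\End\bV_{x,\bC}$ by $g(y)v_i=\xi_i(y)$. This is a multivalued holomorphic function on $U^{j+3}$, with $g(x)=1$, and it is moderate along paths of bounded length. Its branches differ by left multiplication by elements of $H=\exp\fh_\bC$. So $\det g$ is single valued, and Lemma \ref{L:constant} shows that $\det g-1$ is negligible on $U^{j+2}$. There $g^{-1}$ is moderate and $gF_x=F_y$.

Let $\cI$ be the space of polynomials of degree at most $r$ on $\End\bV_{x,\bC}$ that vanish on $H$, and let $P_1,\dots,P_n$ be an orthonormal basis. Write $P^g(X)=P(gX)$. Left translation by $H$ acts unipotently on $\cI$. So $P_1^g\wedge\dots\wedge P_n^g$ is single valued. By Lemma \ref{L:constant}, it differs negligibly from $P_1\wedge\dots\wedge P_n$ on $U^{j+2}$. Wedging with $P_i^g$, we see that $P_i^g$ is at negligible distance from $\cI$. Evaluating at $X=1$ shows that $P_i(g)$ is negligible.

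Let $\log$ denote the logarithmic series at $1$, truncated in degree $r-1$. The space $\cI$ contains the entries of $(X-1)^r$, and the components of $\log X$ orthogonal to $\fh_\bC$. Let $\zeta$ be the orthogonal projection of $\log g$ to $\fh_\bC$, and set $h=\exp\zeta$. It follows that $g-h$ is negligible. This proves (iii).

\subsection{Step 3: horizontality}

Holomorphic sections satisfy $\Delta\|\xi\|^2\ge c\|\nabla\xi\|^2-C|\theta|^2\|\xi\|^2$, where $\Delta$ is the Laplacian. Multiplying by $\chi_{j+1}^2$ and integrating by parts, we find that $\int_{U^{j+1}}\|\nabla\xi_i\|^2$ is moderate. So the level in Step 1 may be chosen so that $\int_{\partial\Omega}|dg|$ is also moderate.

Let $X_i=\int g^{-1}dg$, taken along the $i$th boundary curve. It is moderate, and lies in $F^{-1}\End\bV_x$ by Griffiths transversality. We have
\[
  X_i-\int h^{-1}dh\ =\ \int(g^{-1}-h^{-1})\,dg+\int h^{-1}d(g-h),
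\]
and both terms are negligible (integrate the second by parts). Modulo $[\fh,\fh]_\bC$ we have $h^{-1}dh\equiv d\zeta$. Along the curve, $g$ is multiplied by $\gamma_i^{\pm1}$. So $\zeta$ changes by $\pm\log\gamma_i$, modulo $[\fh,\fh]_\bC$ and a negligible error. This proves (iv). \qed

\section{Invariant vectors and their growth}

\subsection{A weighted Hodge norm}

Fix $m_0\ge1$ with $F^{-m_0}E=E$. Let $w\ne0$ be a real flat section of $E$, with components $w_j$ of type $(j,-j)$. Given $1\le m\le m_0$, define
\begin{equation}\label{E:u}
  \phi=\sum_{|j|\le m}\binom{2m}{m+j}^{-1}\|w_j\|^2\,,\qquad
  u=-\frac{\log\phi}{2m}\,,\qquad
  e_w=\frac{\|\theta w\|^2}{\|w\|^2}\,.
\end{equation}
The weights are those of the Bombieri norm on binary forms. They give the coefficient $1$ in the first inequality below, and no smaller coefficient would suffice. A related concavity, for Lefschetz determinants on a nilpotent cone, is used in \cite{LS}.

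\begin{lemma}\label{L:weighted}
Suppose that $\dist(w,F^{-m})\le\eta\|w\|$, with $\eta\le1/2$. Then $|du|\le C|\theta|$, and
\[
  -\Delta u\ \ge\ |du|^2-C\eta|\theta|^2\,,\qquad
  -\Delta u\ \ge\ c\,e_w-C\eta|\theta|^2 .
\]
\end{lemma}

\begin{proof}
Since $w$ is real, $\|w_j\|\le\eta\|w\|$ for $|j|>m$, and $\phi$ is comparable to $\|w\|^2$. Set
\[
  p_j=\|w_j\|^2,\qquad a_j=\langle\theta w_{j+1},w_j\rangle,\qquad
  b_j=\|\theta w_{j+1}\|^2+\|\theta^*w_j\|^2 .
\]
Flatness means $D'w_j=-\theta w_{j+1}$ and $D''w_j=-\theta^*w_{j-1}$. Together with $D''\theta=0$, this gives $\partial p_j=-a_j-a_{j-1}$ and $\bar\partial a_j=-b_j$.

Let $n=2m$ and $\beta_j=\binom{n}{m+j}^{-1}$. For $-m\le j<m$ set $\lambda_j=\beta_j+\beta_{j+1}$ and $\alpha_j=(m-j)/(n+1)$. Summing over this range,
\[
  \partial\phi=-\sum\lambda_ja_j+O(\eta|\theta|\phi)\,,\qquad
  \partial\bar\partial\phi=\sum\lambda_jb_j+b_m+b_{-m-1}.
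\]
We have both $|a_j|\le\sqrt{p_j}\,\|\theta w_{j+1}\|$ and $|a_j|\le\sqrt{p_{j+1}}\,\|\theta^*w_j\|$. Averaging with the weights $\alpha_j$ and $1-\alpha_j$ gives
\[
  |a_j|^2\le b_jq_j\,,\qquad q_j=\alpha_j^2p_j+(1-\alpha_j)^2p_{j+1}.
\]
Now $\lambda_j\alpha_j=\beta_j$ and $\lambda_j(1-\alpha_j)=\beta_{j+1}$, so $\sum\lambda_jq_j=\frac n{n+1}\phi$. By Cauchy--Schwarz,
\[
  |\partial\phi|^2\ \le\ \tfrac n{n+1}\,\phi\,\partial\bar\partial\phi+C\eta|\theta|^2\phi^2 .
\]
Up to the error $C\eta|\theta|^2$, it follows that $\partial\bar\partial\log\phi$ is at least $\frac1n|\partial\log\phi|^2$, and also at least $\frac1{n+1}\partial\bar\partial\phi/\phi\ge c\,e_w$.
\end{proof}

\subsection{Three operators}\label{S:operators}

An endomorphism $X$ of $\bV$ acts on $E$ in three ways: by the derivation $\mathsf a(X)$ extending $[X,\cdot]$; by the exterior product $\mathsf e(X)$; and by the contraction $\mathsf i(X)$ with the linear form $\tr(X\,\cdot)$. Let $\mathsf o$ stand for any one of these. Each $\mathsf o$ is an integral morphism of Hodge structures $\End\bV\otimes E\to E$, and
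\begin{equation}\label{E:clifford}
  [\mathsf a(X),\mathsf o(Y)]=\mathsf o([X,Y])\,,\qquad
  \mathsf i(X)\mathsf e(X)+\mathsf e(X)\mathsf i(X)=\tr(X^2).
\end{equation}
We say that $X$ \emph{annihilates} $w$ if $\mathsf o(X)w=0$ for all three operators. In that case $e_w$ detects the size of the monodromy.

\begin{lemma}\label{L:detect}
Let $\mathsf c$ be a loop of length at most $1$ with unipotent monodromy $\gamma=e^N$. If $N$ annihilates the real vector $w\ne0$, then $\|N\|\le C\int_{\mathsf c}\sqrt{e_w}\,|dz|$.
\end{lemma}

\begin{proof}
Let $I$ be the integral, and normalize $\|w\|=1$. In a $D$--parallel frame, flat transport satisfies $\dot P=-\Theta P$, with $\Theta=\theta\dot z+\theta^*\dot{\bar z}$ self-adjoint. So $P^*Pw$ has derivative $-2P^*\Theta Pw$. Since $w$ is real, integration gives $\|\gamma^*\gamma w-w\|\le CI$. As $\gamma w=w$, we get $\|\gamma^*w-w\|\le CI$, and hence $\|\mathsf a(N^*)w\|\le CI$.

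Let $Y=[N^*,N]$. By the first identity of \eqref{E:clifford}, both $\mathsf e(Y)w$ and $\mathsf i(Y)w$ have norm at most $C\|N\|I$. Since $Y$ is self-adjoint, the second identity gives $\|Y\|\le C\|N\|I$. Finally $\|Y\|\ge c\|N\|^2$ by compactness, because a normal nilpotent matrix is zero.
\end{proof}

\subsection{Producing annihilated vectors}

Set $\eta_k=\exp(-2^{k/2})$.

\begin{definition}
A pair $(w,m)$ is \emph{admissible at $x_k$} if $0\ne w\in E_{\bZ,x_k}$, $1\le m\le m_0$, and $\dist(w,F^{-m})\le\eta_k\|w\|$. Its \emph{size} is $2^{km}\|w\|$. It is \emph{stable on $U_k$} if, in addition, the logarithm of the monodromy of every loop in $U_k$ annihilates $w$, and the resulting flat section over $U_k$ satisfies $\dist(w,F^{-m})\le\eta_k\|w\|$ at every point.
\end{definition}

\begin{lemma}\label{L:replace}
Let $k\ge k_0$, and let $(w,m)$ be admissible at $x_{k+1}$, with $\|w\|\le1$. There are an integer $d\ge0$ and a pair $(w',m')$, stable on $U_k$, with
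\[
  m'=\min\{m+d,m_0\}\,,\qquad \|w'\|\le C2^{-kd}\|w\| .
\]
If $d=0$, then $w'$ is the flat transport of $w$.
\end{lemma}

\begin{proof}
Take $\fh$ and $N_i$ from Proposition \ref{P:orbit}, and let $\cA$ be the associative algebra generated by all the $\mathsf o(N_i)$. It is nilpotent by Lemma \ref{L:nil}. By \eqref{E:clifford}, $\mathsf o(\fh)\subset\cA$ and $\mathsf o([\fh,\fh])\subset\cA^2$. Choose a nonzero vector
\[
  w'\ =\ \mathsf o_1(N_{i_1})\cdots\mathsf o_d(N_{i_d})\,w
\]
with $d\ge0$ maximal. Then $d\le\dim E$. The vector $w'$ is integral, satisfies the stated norm bound, and is annihilated by $\fh$.

Because $\cA^{d+1}w=0$, the vector $w'$ does not change if we alter the $N_i$ by elements of $[\fh,\fh]_\bC$. So part (iv) of the proposition gives $\dist(w',F^{-m'})\le\tau^C(\eta_{k+1}+e^{-c\tau})$ at $x_{k+1}$. Since $\exp\fh_\bC$ fixes $w'$, part (iii) gives a bound of the same form on all of $U_k$. Finally, $\|w'\|\ge\delta\ge\tau^{-C}$ and $\eta_{k+1}=\eta_k^{\sqrt2}$. So this bound is at most $\eta_k\|w'\|$.
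\end{proof}

\subsection{Monotonicity of the size}

From now on $\rho$ is smoothed, with error at most $1/4$. Let $A_k(s)$ be the area of $Y_k\cap\{\rho\ge s\}$. Fix also a Borel set $\cB$, possibly empty, so that $\cB\cap Y_k$ has measure at most $2^{-k}$ in cylindrical coordinates for all $k\ge k_0$. If $(w,m)$ is stable on $U_k$, define
\begin{equation}\label{E:sigma}
  \sigma_k\ =\ 2^k\Big(A_k(2)+\int_{\cB\cap Y_k\cap\{\rho\le4\}}e_w\Big).
\end{equation}
By \eqref{E:area}, $\sigma_k\le C$. The number $\sigma_k$ measures how much of the curve branches off the spine within $Y_k$.

\begin{lemma}\label{L:branch}
Let $(w,m)$ be stable on $U_k$. With $c$ independent of $L$, we have
\[
  A_k(s+1)\le(1-c)A_k(s)\quad(s\ge1)\,,\qquad
  \int_{Y_k\cap\{1\le\rho\le2\}}e_w\ \ge\ c\,A_k(2).
\]
\end{lemma}

\begin{proof}
Write $A=A_k$. For a regular value $s\ge1$, the set $Y_k\cap\{\rho=s\}$ is a finite union of Jordan curves disjoint from the spine. They bound discs in $Y_k$, and these discs cover $Y_k\cap\{\rho\ge s\}$. Let $\lambda(s)$ be the total length of the curves, and $\lambda_w(s)$ the integral of $\sqrt{e_w}\,|dz|$ over them. Lemma \ref{L:iso} gives $A\le C\lambda$. By the coarea formula, $A(s+1)\le C(A(s)-A(s+1))$. This is the first inequality.

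When $\lambda\le\e$, Lemmas \ref{L:iso} and \ref{L:detect} give $A\le C_1(\lambda_w+\lambda^2)$. The coarea formula gives $\int_1^2\lambda A^{-1/2}ds\le C\sqrt{A(1)}$, which is small. So $C_1\lambda^2\le A/2$ for at least half of the $s\in[1,2]$, and for those $s$ we have $\lambda_w\ge cA$. Integrating over $Y_k\cap\{1\le\rho\le2\}$,
\[
  c\ \le\ \int_1^2\frac{\lambda_w}{A}\,ds
  \ \le\ 2\Big(\int e_w\Big)^{1/2}\Big(\int\frac{|\theta|^2}{A(\rho)^2}\Big)^{1/2}
  \ \le\ 2\Big(\frac1{A(2)}\int e_w\Big)^{1/2}.
\]
(If $A(2)=0$ there is nothing to prove.)
\end{proof}

\begin{proposition}\label{P:monotone}
Let $k_0\le i<j$, and suppose that one flat section $w$, with one $m$, is stable on $U_k$ for $i\le k<j$. Set $\mu_k=2^{km}\|w\|_{x_k}$. Then
\[
  \mu_i\ \le\ C\mu_j\exp\Big(-c\sum_{i\le k<j}\sigma_k\Big).
\]
\end{proposition}

\begin{proof}
By (F1) we may assume $j-i\ge3$. We work in cylindrical coordinates, with $u$ as in \eqref{E:u}. Let $R=\{t_{i+1}\le t\le t_{j-1}\}$ and $\Sigma=\sum_{i<k<j-1}\sigma_k$. The two omitted terms $\sigma_i,\sigma_{j-1}$ are bounded.

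Let $\psi(t)$ equal $t$ on $R$, and decrease linearly to $0$ at $t_i$ and at $t_j$. Let $\kappa$ be a cutoff function of $\rho$ that equals $1$ for $\rho\le L-1$ and $0$ for $\rho\ge L$. Then
\begin{equation}\label{E:parts}
  \int\kappa\psi\,(-\Delta u)\ =\ \int\kappa\psi'u_t+\int\psi\,d\kappa\cdot du .
\end{equation}
Set $I=\int_R\kappa u_t$. By \eqref{E:area} and Cauchy--Schwarz, the two end annuli contribute $O(1)$ to the right-hand side. On $Y_k\subset R$ the last integral is at most $C2^kA_k(L-1)$. By Lemma \ref{L:branch}, the right-hand side of \eqref{E:parts} is therefore at most
\[
  I+C+C_2(1-c)^{L}\,\Sigma .
\]

Next let $W=\{\rho\ge1\}\cup\cB$. A circle $\{t=\text{const}\}$ in $Y_k$ that meets $\{\rho\ge1\}$ also meets $\mathsf s_k$, so it has length at least $1$. By \eqref{E:area}, $W\cap Y_k$ has measure at most $C2^{-k}$. Hence
\begin{equation}\label{E:small}
  \int_{W\cap R}(|\theta|+1)\ \le\ C\sum_k2^{-k}\ \le\ C .
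\end{equation}
On $R-W$ we use the first inequality of Lemma \ref{L:weighted}, together with $tu_t^2\ge2u_t-1/t$. On $R\cap W$ we use the second inequality, together with Lemma \ref{L:branch}. On the end annuli we use $-\Delta u\ge-C\eta_k|\theta|^2$. The errors add up to at most $C\sum\eta_k$. In view of \eqref{E:small}, the left-hand side of \eqref{E:parts} is at least
\[
  2I-2\pi(j-i)\log2-C+c_2\Sigma .
\]
The constants $C_2$, $c_2$ and the ratio $1-c$ do not depend on $L$. We fix $L$ so that $C_2(1-c)^L\le c_2/2$. Then
\begin{equation}\label{E:I}
  I\ \le\ 2\pi(j-i)\log2+C-c\,\Sigma .
\end{equation}

It remains to compute $I$. Let $u_*(t)$ interpolate the values $u(x_k)$ linearly between the $t_k$. Then $|u_*'|\le C$, and $|u-u_*|\le C$ on the support of $\kappa$. The function $\tilde u=u_*+\kappa(u-u_*)$ is defined on all of $R$. The difference $\tilde u_t-\kappa u_t$ is supported in $W$, and is $O(|\theta|+1)$. By \eqref{E:small},
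\[
  I\ =\ \int_R\tilde u_t+O(1)\ =\ \frac{2\pi}m\log\frac{\|w\|_{x_i}}{\|w\|_{x_j}}+O(1).
\]
Combining this with \eqref{E:I} proves the proposition.
\end{proof}

\section{Counting the singular points}\label{S:count}

Set $M=2^{C_3k_0}$, with $C_3$ a sufficiently large constant. Note that $M\le C\delta_0^{-C}$.

\subsection{Proof of Theorem \ref{T:local}. Step 1: tracing a vector outward}

Let $p\in S$ with $|p|\le2/3$. Fix a spine at $p$, and a set $\cB$ as above. Let $e^N$ be the monodromy about $p$. By (F4), the pair $(w_K,m_K)=(r!N,1)$ is admissible at $x_K$ for all sufficiently large $K$. We may assume that $\mathsf c_K$ encloses no other point of $S$. How large $K$ must be depends on $\bV$, but Lemma \ref{L:iso} shows that the size of this pair is at most $C$.

Apply Lemma \ref{L:replace} repeatedly. We obtain pairs $(w_k,m_k)$, of size $\mu_k$, and integers $d_k$, for $k_0\le k<K$. If $d_k=0$, define $\sigma_k$ by \eqref{E:sigma}. If $d_k>0$, set $\sigma_k=1$. We claim that
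\begin{equation}\label{E:trace}
  \mu_i\ \le\ C\exp\Big(-c\sum_{i\le k<K}\sigma_k\Big).
\end{equation}
Indeed, Proposition \ref{P:monotone} applies to each maximal run of steps with $d_k=0$, and costs one factor $C$ per run. A step with $d_k>0$ satisfies
\[
  \mu_k\ \le\ C\,2^{-k(m_{k+1}+d_k-m_k)}\mu_{k+1}.
\]
At most $m_0$ of these steps have $m_k=m_{k+1}+d_k$, since each such step increases $m$. Each of the others gains a factor $2^{-k}$, which absorbs both its own constant and that of the adjacent run. This proves \eqref{E:trace}. It also shows, inductively, that the hypothesis $\|w\|\le1$ of Lemma \ref{L:replace} holds at every step.

The same argument gives $\mu_{k_0}\le C\mu_k$ for $k_0\le k\le K$. On the other hand $\mu_{k_0}\ge\delta(x_{k_0})$, because $w_{k_0}$ is integral. Lemma \ref{L:depth} now yields
\begin{equation}\label{E:budget}
  M^{-1/2}\le\mu_k\le C\,,\qquad \sum_{k_0\le k<K}\sigma_k\ \le\ C\log M .
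\end{equation}

\subsection{Step 2: every singular point carries area}

\begin{lemma}\label{L:lower}
For $p\in S$ with $|p|\le2/3$, and $t\ge2^{k_0}$, we have $a_p(t)\ge1/(Mt)$.
\end{lemma}

\begin{proof}
Let $k\ge k_0$ and $\alpha=a_p(2^k)>0$. Let $j\ge k$ be least with $2^j\alpha\ge1$, and take $K\ge j$. By \S\ref{S:spine}, the part of the spine between $\mathsf c_k$ and $\mathsf c_j$ has length at most $C+C\sum_{k\le i<j}(2^i\alpha)^{1/2}\le C$.

Follow the quantity $2^{km_i}\|w_i\|$ as $i$ decreases from $j$ to $k$. By (F1), the steps with $d_i=0$ together increase it by a bounded factor. A step with $d_i>0$ increases it by a bounded factor if $m_i=m_{i+1}+d_i$, which happens at most $m_0$ times. Otherwise the step decreases it. Hence
\[
  M^{-1/2}\ \le\ \mu_k\ \le\ C2^{(k-j)m_j}\mu_j\ \le\ C2^{k-j}\ \le\ C2^k\alpha .
\]
The lemma follows, since $a_p$ is decreasing and $M$ is large.
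\end{proof}

\subsection{Step 3: few scales are occupied}

Fix $p\in S\cap\Delta_{1/2}$, and set $t=-\log|z-p|$. Call an integer $i\ge0$ \emph{occupied} if some $q\in S$ has $i\le t(q)<i+1$.

\begin{lemma}\label{L:scales}
At most $CM^4$ integers are occupied.
\end{lemma}

\begin{proof}
It suffices to count the occupied $i\ge2^{k_0+1}$ of one parity. Choose a point $q$ for each of them. Set $T_q=C_4M\,t(q)$, with $C_4$ a large constant, and let $O_q$ be the disc $|z-q|\le e^{-T_q}$. In the cylindrical coordinates at $p$, the $O_q$ are disjoint and have diameter at most $e^{-t(q)}$. So we may choose the spine at $p$ to avoid them, and take $\cB=\bigcup O_q$. Take $K$ so large that all the $O_q$ lie outside $\mathsf c_K$. Let $n_k$ be the number of chosen points in $Y_k$. By \eqref{E:budget}, it suffices to show that
\begin{equation}\label{E:nk}
  n_k\ \le\ CM^3\sigma_k .
\end{equation}

For $q\in Y_k$, the number $T=T_q$ is comparable to $2^kM$. By Lemma \ref{L:lower}, $O_q$ has area at least $1/(MT)$. So \eqref{E:area} gives $n_k\le CM^2$. This proves \eqref{E:nk} when $d_k>0$.

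Suppose that $d_k=0$, and let $w=w_k$. Consider the circles $|z-q|=e^{-s}$ with $T\le s\le2T$. By \eqref{E:area}, at least half of them have length at most $C/T$. By Lemmas \ref{L:iso} and \ref{L:lower}, the monodromy $e^{N_s}$ of such a circle satisfies
\[
  1/(2MT)\ \le\ C(\|N_s\|+T^{-2}).
\]
Since $C_4$ is large, $\|N_s\|\ge c/(MT)$. There are two cases.

If one of these short circles meets $\{\rho\ge4\}$, then the disc it bounds lies in $\{\rho\ge2\}$, because the spine is outside that disc. The disc contributes at least $1/(2MT)$ to $A_k(2)$.

Otherwise all the short circles lie in $\{\rho<4\}$, and the $N_s$ annihilate $w$. Lemma \ref{L:detect} and Cauchy--Schwarz give
\[
  \int_{O_q\cap\{\rho\le4\}}e_w\ \ge\ c\,T\,(MT)^{-2}.
\]

In both cases $q$ contributes at least $cM^{-3}$ to $\sigma_k$. This proves \eqref{E:nk}.
\end{proof}

\subsection{Completing the proof of Theorem \ref{T:local}}

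Let $S'\subset\Delta_{1/2}$ be finite. Suppose that, for each $p\in S'$, the other points of $S'$ occupy at most $\nu$ integers. We claim that $\#S'\le100^\nu$. This is clear if $\nu=0$. Otherwise let $d>0$ be the Euclidean diameter of $S'$, and partition $S'$ into at most $100$ subsets of diameter at most $\sqrt2\,d/10$. Each point of $S'$ is at Euclidean distance at least $d/2$ from another, and $d/2>e\sqrt2\,d/10$. So each subset satisfies the hypothesis with $\nu-1$, and the claim follows by induction.

By Lemma \ref{L:scales}, the claim applies to $S\cap\Delta_{1/2}$ with $\nu=CM^4\le C\delta_0^{-C}$. \qed

\begin{proof}[Proof of Corollary \ref{C:accumulate}]
The total Hodge area is a fixed multiple of $\deg\Lambda$. So we may assume that the area measures converge weakly. Let $P$ be the set of atoms of the limit that have mass at least $\e/2$. Every other point is the center of a coordinate disc of area at most $\e$ for large $i$. Lemma \ref{L:depth} passes a lower bound for $\delta_i$ along any chain of overlapping half-discs that starts in $U$. Now apply Theorem \ref{T:local} to finitely many half-discs covering $Y$.
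\end{proof}

\section{Level structures}\label{S:level}

\subsection{Area does not concentrate at high level}

We use the following theorem of J{\o}rgensen and Lang \cite[Theorem 2]{JL}, which builds on work of Fujiwara and Papasoglu. There is an absolute constant $C_5$ with this property: if a geodesic metric space admits a continuous injection into the plane, then for every $s>0$ it has a cover by sets of diameter at most $C_5s$, such that each closed $s$--ball meets at most three of them.

\begin{proposition}\label{P:level}
There is an $\ell_0$, depending only on the Hodge numbers, with the following property. Let $S\subset\Delta$ be finite, and $\bV$ a variation of level $\ell\ge\ell_0$ on $\Delta-S$. Then the local monodromies are unipotent, and for all $t>0$ the disc $|z|<e^{-t}$ has area at most $C/t$.
\end{proposition}

\begin{proof}
Unipotence holds for $\ell\ge3$, by the monodromy theorem and neatness. The variation extends across punctures with trivial monodromy \cite{Sc}, so we may discard them. We may also assume $\theta\not\equiv0$. Let $X$ be a slightly smaller closed disc with $S$ removed. With its Hodge length metric, $X$ is complete and locally compact, hence geodesic.

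The monodromy of an open ball of radius $R_0$ in $X$ is generated by loops of length at most $2R_0+1$. For such a loop, $(\gamma-1)/\ell$ is integral and has norm at most $2e^{C(2R_0+1)}/\ell$. By Lemma \ref{L:nil}, the monodromy group of the ball is unipotent once $\ell$ is large in terms of $R_0$. It then preserves a complete flag $V_1\subset\dots\subset V_r$.

Let $v_i$ be a flat generator of $\det V_i$, and let $\pi_i$ be the orthogonal projection onto $V_i$. The function $\beta=\sum\log\|v_i\|^2$ is single valued on the ball. It satisfies $|d\beta|\le C|\theta|$ and
\[
  \partial\bar\partial\beta\ =\ 2\sum_i\big(|(1-\pi_i)\theta\pi_i|^2+|(1-\pi_i)\theta^*\pi_i|^2\big)\ \ge\ c|\theta|^2 .
\]
The last inequality holds by compactness, because a diagonal nilpotent matrix is zero.

Apply the theorem of J{\o}rgensen--Lang to $X$, and take truncated distances to the members of the cover. This gives a locally finite Lipschitz partition of unity $\{\chi_j\}$ with $\sum|d\chi_j|\le C|\theta|/s$. Each $\chi_j$ is supported in a ball of radius $R_0=(C_5+1)s$. Let $\beta_j$ be the function constructed above on that ball, and set $\alpha=\sum\chi_j\,{*d\beta_j}$. Then $|\alpha|\le C|\theta|$, and $d\alpha$ is at least $c-C/s$ times the area form. Fix $s$ so that $C/s\le c/2$, and then fix $\ell_0$.

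Small circles about the punctures have length tending to zero. So Stokes' theorem bounds the area $a(t)$ of the disc $|z|<e^{-t}$ by $C$ times the length of its boundary. As in \S\ref{S:spine}, this gives $a^2\le-Ca'$, and hence $a(t)\le C/t$.
\end{proof}

\subsection{Proof of Theorem \ref{T:global}}

Constants may now depend on $\olB$. Each point of $\olB$ is the center of a coordinate unit ball, and we may assume that these charts are uniformly bi-Lipschitz and extend past the closed ball.

Let $x\in B$, and use the chart centered at $x$. Almost every complex line through $x$ meets $Z$, within the ball, transversally and in finitely many smooth points. The restriction of $\bV$ to the line has nontrivial unipotent monodromy at each of them. By Proposition \ref{P:level}, there is a uniform $r_0>0$ for which the disc of radius $r_0$ in the line has area at most $\e$. By Theorem \ref{T:local}, the line meets $Z$ in at most $\exp(C\delta(x)^{-C})$ points of the ball $\mathbb B_x$ of radius $r_0/2$. Since $x\notin Z$, Crofton's formula says that the average of this number over all lines through $x$ is a fixed multiple of the Euclidean volume of $Z\cap\mathbb B_x$. Hence
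\begin{equation}\label{E:localvol}
  \operatorname{vol}(Z\cap\mathbb B_x)\ \le\ \exp(C\delta(x)^{-C}).
\end{equation}

For the rest of the proof, distances refer to the hermitian metric of $\olB$. Choose $r_1>0$ so that every $\mathbb B_x$ contains the ball of radius $r_1$ about $x$. Let $x'$ be a point of that ball. Take a general line through $x$ that passes very near $x'$, and a spine in it centered near $x'$. Lemma \ref{L:depth}, with a fixed large $k$, gives a point $x''\in B$ within $r_1/10$ of $x'$ with $\delta(x'')\ge c\,\delta(x)^C$.

Since $\olB$ is compact and connected, a bounded number of such steps leads from $b$ to within $r_1/10$ of any given point. So $\olB$ is covered by a bounded number of balls $\mathbb B_x$ with $\delta(x)\ge c\,\delta(b)^{C}$. Summing \eqref{E:localvol} over these balls proves the theorem. \qed

\end{document}
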